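\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{Commutators and unlikely intersections in $\cA_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
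We give a short proof of a theorem of Daw and Papas, which deduces cases of
the Zilber--Pink conjecture for curves in $\cA_3$ from the Lang--Trotter
conjecture for pairs of elliptic curves. A single polynomial, the determinant
of a commutator, supplies the relations among values of G-functions at all
places. No computer algebra is needed, and the only input from functional
transcendence is the density of monodromy.
\end{abstract}

\maketitle

\section{Introduction}

A curve in $\cA_g$ is called Hodge generic if it lies in no proper special
subvariety. The Zilber--Pink conjecture predicts that such a curve has only
finitely many points on special subvarieties of codimension at least $2$. For
$g\geq 3$, most known cases require the curve to meet the boundary of a
compactification, see for example \cite{DO23,Urb}. Daw and Papas found a case
in which a condition on one interior fiber replaces this requirement.

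Our purpose is to give a short proof of their result:

\begin{theorem}[{\cite[Theorem 1.1]{DP}}]\label{thm:main}
Let $S\subset\cA_3$ be a smooth irreducible Hodge generic curve over $\Qbar$.
Suppose that, for some $s_0\in S(\Qbar)$, the threefold $A_0:=A_{s_0}$ is
isogenous to a product of elliptic curves $E_1\times E_2\times E_3$ such that
\begin{enumerate}
\item $E_1$ has complex multiplication,
\item $E_2$ and $E_3$ are non-CM curves over $\QQ$, not isogenous over
$\Qbar$, and
\item $(E_2,E_3)$ satisfies the Lang--Trotter conjecture for pairs
(Conjecture~\ref{conj:LT}).
\end{enumerate}
Then the set $\cP$ of those $s\in S(\CC)$ for which $A_s$ is isogenous to a
power of an elliptic curve is finite.
\end{theorem}

\begin{remark}
The proof works in $\cA_g$ for every $g\geq3$. With a few more lines, the
Lang--Trotter bound $O(\log\log X)$ for the number of supersingular primes up
to $X$ can also be relaxed to $O_\epsilon(X^\epsilon)$. See
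Theorem~\ref{thm:general}.
\end{remark}

\subsection{Height bounds and commutators}

We keep the plan of \cite{DP}. Andr\'e's G-functions method, centered at
$s_0$, gives the following height bound, and the Pila--Zannier strategy
\cite{PZ} converts it into finiteness.

\begin{theorem}[{\cite[Theorem 1.3]{DP}}]\label{thm:height}
In the setting of Theorem~\ref{thm:main}, let $h$ be a Weil height on $S$.
There are constants $c_0,c_1>0$ such that every $s\in\cP$ is algebraic and
satisfies $h(s)\leq c_0[\QQ(s):\QQ]^{c_1}$.
\end{theorem}

The idea is as follows. At a place where $s$ is close to $s_0$, parallel
transport carries an endomorphism $\alpha$ of $A_s$ to an operator on the
homology of $A_0$. We take the $2\times2$ block of this operator that belongs
to $E_1$, and form its commutator with a complex multiplication of $E_1$. The
determinant of the commutator is always an integer, and it is zero at ordinary
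places. If $\alpha$ is chosen skew for the Rosati involution, this determinant
is a product of two values of a non-zero quadratic form. The non-triviality of
the resulting relations can be read off from this factorization.

\subsubsection{Comparison with earlier work}

In \cite{DP}, separate relations for archimedean, supersingular and ordinary
places are extracted from normalized period matrices. Each is shown to be
non-trivial by a Gr\"obner basis computation in Mathematica, combined with
Ayoub's theorem on relative periods. Proposition~\ref{prop:local} replaces the
three constructions and the three computations. For the passage to finiteness,
\cite{DP} appeals to a general result of Urbanik \cite{Urb}, which rests on
the Ax--Schanuel theorem. We prove this step directly, using
Lemma~\ref{lem:nopath} in place of Ax--Schanuel.

Several ideas are borrowed. Centers in the interior of the moduli space go
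back to Andr\'e \cite{And95} and Beukers \cite{Beu}. For curves in $Y(1)^3$,
Daw, Orr and Papas \cite[Proposition 3.6]{DOP} obtain one relation for all
ordinary places from the commutativity of ordinary endomorphism rings. Integer
traces of transported endomorphisms are used in \cite{DOP,OAI,Pap26}. The
exclusion of bad reduction by means of $E_1$, and the count of primes in
Section~\ref{sec:height}, are as in \cite{DP}. Our main contribution is the
choice of a skew $\alpha$, and with it of one invariant that serves at every
place and is visibly non-constant.

The recent preprints \cite{OAI,Pap26} obtain unconditional results in $\cA_2$
and in $Y(1)^3$. They treat supersingular places by pairing Frobenius
conjugates and applying a new interpolation theorem. We use none of this
machinery, and no result of \cite{DP}.

\subsection{Outline of the paper}

Section~\ref{sec:background} collects the standard facts about G-functions
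that we need. The relations are constructed in Section~\ref{sec:relations}.
In Section~\ref{sec:applications} we prove Theorems~\ref{thm:height}
and~\ref{thm:main}.

\subsection{Notation}

We regard $\Qbar$ as a subfield of $\CC$. The absolute value $|\cdot|_v$ at a
place $v$ of a number field extends the usual real or $p$-adic absolute value
of $\QQ$. A tilde denotes reduction at a finite place.

For a principally polarized abelian variety $B$ in characteristic zero, $H(B)$
is the dual of $H^1_{dR}(B)$, and $\langle\,,\rangle$ is its symplectic form.
A homomorphism $\phi\colon B\to B'$ and the map it induces on $H$ are denoted
by the same letter. The dual homomorphism $\phi^\vee\colon B'\to B$ is the
adjoint of $\phi$ for the symplectic forms. On endomorphisms, $\vee$ is the
Rosati involution. We put $\|\phi\|^2:=\Tr(\phi^\vee\phi)$, a positive
integer when $\phi\neq0$.

The letter $c$ denotes a positive constant that may change from line to line.
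Neither $c$ nor the constants implied by $\ll$ depend on the point $s$.

\section{Preliminaries on G-functions}\label{sec:background}

\subsection{Standing assumptions}\label{sec:assumptions}

Let $g\geq3$, let $S\subset\cA_g$ be a smooth irreducible Hodge generic curve
over $\Qbar$, and define $\cP$ as in Theorem~\ref{thm:main}. For now we assume
only that the fiber $A_0$ at some $s_0\in S(\Qbar)$ receives a non-zero
homomorphism $\phi\colon E_1\to A_0$ from a CM elliptic curve.

Our statements are unaffected by passing to a finite cover of $S$ or removing
finitely many points. We may therefore assume that $S$ carries a principally
polarized abelian scheme $A\to S$ with level $12$ structure, and that the
bundle with fibers $H(A_s)$ has a symplectic basis. We write all matrices in
this basis.

We take one more cover, as in \cite[Lemma 5.1]{DO25}. By Riemann--Roch, there
is a non-constant function on the completion of $S$ whose only zero is $s_0$,
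of order $n$ say. Adjoin an $n$-th root $x$ of this function. The resulting
cover is unramified above $s_0$, so the zeroes of $x$ are simple and are the
points above $s_0$. After replacing $S$ by an open subset of this cover, we
have a finite \'etale map
\[
x\colon S\to V,\qquad 0\in V\subset\mathbb{A}^1\text{ open},
\]
and the fiber at each point of $Z:=x^{-1}(0)$ is $A_0$, with the same basis of
$H(A_0)$.

Fix a number field $K$ over which all these data, the points of $Z$, the
punctures of $S$ and the endomorphisms of $E_1$ are defined, and over which
$E_1$ has good reduction everywhere. For $s\in S(\Qbar)$, the level structure
ensures that all endomorphisms of $A_s$ are defined over $K(s)$
\cite[Theorem 2.4]{Sil}. We put
\[
d(s):=[K(s):\QQ],\qquad h(s):=\max\{2,h_{\mathbb{P}^1}(x(s))\}.
\]
Every Weil height on $S$ is $\ll h(s)$.

\begin{lemma}\label{lem:monodromy}
Every subgroup of finite index in the monodromy group of $A\to S$ is Zariski
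dense in $\Sp_{2g}$. Moreover, $\cP\subset S(\Qbar)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{And92}, the connected algebraic monodromy group is normal
in the derived group of the generic Mumford--Tate group, which here is
$\Sp_{2g}$. It is non-trivial because the family is not isotrivial, so it is
$\Sp_{2g}$. A point $s\in S(\CC)\setminus S(\Qbar)$ lies over the generic
point of $S$. The endomorphisms of $A_s$ then commute with a subgroup of
finite index in the monodromy group, so they are scalars and $s\notin\cP$.
\end{proof}

\subsection{Parallel transport at places of proximity}

For $t\in Z$, let $Y_t\in\Sp_{2g}(K[[x]])$ be the matrix of parallel transport
from $t$ for the Gauss--Manin connection. Thus its columns are horizontal and
$Y_t(0)=I_{2g}$. Its entries satisfy Picard--Fuchs equations of $A\to V$, so
they are G-functions \cite[Ch.~V, Appendix]{And89}.

At finite places we use the following fact. For an abelian scheme over the
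ring of integers of a $p$-adic field, the de Rham cohomology of the generic
fiber is functorially isomorphic to the crystalline cohomology of the special
fiber, after extension of scalars \cite[\S2]{BO}. For an abelian scheme over a
smooth base over such a ring, parallel transport converges on each residue
polydisc, and between two points of the polydisc it is the identification
given by these isomorphisms \cite[Theorems 3.8 and 3.10]{Ogu}.

\begin{lemma}\label{lem:proximity}
There are radii $r_v\in(0,1]$, indexed by the places of $K$ and almost all
equal to $1$, with the following property. Let $s\in\cP$, and let $w\mid v$ be
a place of $K(s)$ with $|x(s)|_w<r_v$. Then, for some $t\in Z$, the series
$Y_t$ converges $w$-adically at $x(s)$, and its value $Y$ is as follows.
\begin{enumerate}
\item If $w$ is archimedean, then $Y$ maps $H_1(A_0,\ZZ)$ onto $H_1(A_s,\ZZ)$,
where Betti homology is taken with respect to $w$.
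\item If $w$ is finite, then $A_0$ and $A_s$ have good reduction at $w$, with
the same polarized special fiber $\tilde A$, and $Y$ is the identification of
$H(A_0)$ with $H(A_s)$ through the crystalline cohomology of $\tilde A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from a finite set $\Sigma$ of places, which includes the archimedean
ones, we can spread out $A\to S$, the basis, and the finite \'etale map
$x\colon S\to V$, with the zero section contained in the model of $V$. For
$v\notin\Sigma$, the set $|x|_v<1$ is then the union of the residue discs of
the points of $Z$. Hence (2) holds with $r_v=1$.

Let $v\in\Sigma$. For small $r_v$, the local inverses of $x$ split the set
$|x|_v<r_v$ into disjoint discs $\Delta_t$ centered at the points $t\in Z$. We
choose $t$ with $s\in\Delta_t$. Then (1) holds because Betti classes are
horizontal.

If $v\in\Sigma$ is finite, take $N\in\{3,4\}$ prime to $v$. The minimal
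compactification of $\cA_{g,N}$ is projective over $\cO_{K_v}$, and the
stratum to which a point reduces determines the toric rank of its semi-stable
reduction \cite[V.2.3 and V.2.5]{FC}. Shrink $r_v$ so that each $\Delta_t$
maps into a single residue class of this scheme. Then $A_s$ and $A_0$ have the
same toric rank. This rank is $0$ or $g$ because $s\in\cP$, and it is less
than $g$ because $E_1$ has good reduction. So it is $0$, and the residue class
is a residue polydisc of the smooth scheme $\cA_{g,N}$. Now (2) follows from
the fact above, applied to the universal family.
\end{proof}

We call the places $w$ in Lemma~\ref{lem:proximity} the \emph{places of
proximity} of $s$.

\subsection{The Hasse principle}\label{sec:hasse}

Let $y_1,\dots,y_k$ be G-functions, let $\xi\in\Qbar^\times$, and let $R$ be a
homogeneous polynomial in $k$ variables, all defined over a number field $L$.
One calls $R$ a \emph{global relation} at $\xi$ if
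$R(y_1(\xi),\dots,y_k(\xi))=0$ in $L_w$ for every place $w$ at which $|\xi|_w$
is less than $1$ and less than the radius of convergence of each $y_j$. One
calls $R$ \emph{trivial} if it is the specialization at $x=\xi$ of a
homogeneous relation of the same degree, with coefficients in $\Qbar[x]$,
among the series $y_j$.

\begin{theorem}[Bombieri \cite{Bom}, Andr\'e {\cite[Theorem E]{And89}}]
\label{thm:hasse}
There are constants $c_2,c_3$, depending only on $y_1,\dots,y_k$, such that
$h_{\mathbb{P}^1}(\xi)\leq c_2\delta^{c_3}$ whenever there is a non-trivial
global relation of degree $\delta\geq1$ at $\xi$.
\end{theorem}

See \cite[\S2]{DO25} for this formulation. We apply it to the family
consisting of the entries of all the $Y_t$, the constant $1$, and
$(1-x/\theta)^{-1}$. Here $\theta\in K^\times$ is chosen so that
$|\theta|_v\leq r_v$ whenever $r_v<1$. The last series has radius of
convergence $|\theta|_v$, so a relation is global as soon as it holds at all
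places of proximity. This device is taken from \cite{DO25,Pap25}. From now on
we omit from $\cP$ the finitely many points with $x(s)\in\{0,\theta\}$.

\section{Relations from a commutator}\label{sec:relations}

\subsection{Setting}

Fix $\beta\in\End(E_1)\setminus\ZZ$. It acts on $H(E_1)$ with distinct
eigenvalues $b,\bar b\in K$. Choose corresponding eigenvectors $e,f$ with
$\langle e,f\rangle=1$. Since $\phi$ has finite kernel, $\phi e$ and $\phi f$
are non-zero.

Let $s\in\cP$. The ring $\End(A_s)$ is not commutative, so its Rosati
involution is not the identity. Hence there is an $\alpha\in\End(A_s)$ with
\begin{equation}\label{eq:skew}
\alpha^\vee=-\alpha\neq0.
\end{equation}
Fix any such $\alpha$. The bilinear form $\langle y,\alpha y'\rangle$ on
$H(A_s)$ is symmetric and non-zero, so $q(y):=\langle y,\alpha y\rangle$ is a
non-zero quadratic form. For a $2g\times2g$ matrix $Y$, viewed as a map
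$H(A_0)\to H(A_s)$, we set
\[
\Phi(Y):=-(b-\bar b)^2\,q(Y\phi e)\,q(Y\phi f).
\]
This is a homogeneous polynomial of degree $4$ with coefficients in $K(s)$.

\subsection{The local relations}

\begin{prop}\label{prop:local}
The polynomial $\Phi$ is not constant on $\Sp_{2g}(\CC)$. For every place of
proximity $w$ of $s$, there are $t\in Z$ and $m_w\in\ZZ$ such that
\[
\Phi\bigl(Y_t(x(s))\bigr)=m_w\quad\text{in }K(s)_w.
\]
If $w$ is finite and $m_w\neq0$, then $A_0$ has supersingular reduction at
$w$.
\end{prop}

\begin{proof}
The group $\Sp_{2g}(\CC)$ acts transitively on non-zero vectors, and $q$ takes
both zero and non-zero values on such vectors. So each of $q(Y\phi e)$ and
$q(Y\phi f)$ vanishes somewhere on the group, but not everywhere. As the group
is irreducible, the same is true of $\Phi$.

For symplectic $Y$, consider the operator
\[
\gamma:=\phi^\vee Y^{-1}\alpha Y\phi\in\End(H(E_1)),
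\]
with matrix $(\gamma_{jk})$ in the basis $e,f$. By adjunction,
\[
\gamma_{21}=\langle e,\gamma e\rangle=q(Y\phi e),\qquad
-\gamma_{12}=\langle f,\gamma f\rangle=q(Y\phi f).
\]
Therefore
\[
\det(\beta\gamma-\gamma\beta)
=\det\begin{pmatrix}0&(b-\bar b)\gamma_{12}\\
(\bar b-b)\gamma_{21}&0\end{pmatrix}=\Phi(Y).
\]

Now take $Y=Y_t(x(s))$ as in Lemma~\ref{lem:proximity}. If $w$ is archimedean,
then $\beta$ and $\gamma$ preserve the lattice $H_1(E_1,\ZZ)$, so $\Phi(Y)$ is
an integer. If $w$ is finite, then $\gamma$ is the crystalline realization of
$\tilde\gamma:=\tilde\phi^\vee\tilde\alpha\tilde\phi\in\End(\tilde E_1)$, and
so
\begin{equation}\label{eq:degree}
\Phi(Y)=\deg(\tilde\beta\tilde\gamma-\tilde\gamma\tilde\beta)\in\ZZ.
\end{equation}
If this is non-zero, then $\End(\tilde E_1)$ is not commutative, so
$\tilde E_1$ is supersingular. The common reduction $\tilde A$ is
geometrically isogenous to a power of an elliptic curve, and it has
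$\tilde E_1$ as an isogeny factor. Hence it is supersingular too.
\end{proof}

\subsection{The global relation}

Let $n(s,\alpha)$ be the number of rational primes that lie below a finite
place of proximity $w$ with $m_w\neq0$. It is finite because $x(s)\neq0$.

\begin{prop}\label{prop:global}
We have $h(s)\ll\bigl(d(s)(1+n(s,\alpha))\bigr)^c$, with constants independent
of $s$ and $\alpha$.
\end{prop}

\begin{proof}
Let $\mathcal M\subset\ZZ$ consist of $0$ and all the $m_w$. At most $d(s)$
places of $K(s)$ lie above each place of $\QQ$, so
$|\mathcal M|\leq1+d(s)(1+n(s,\alpha))$. Let $X_t$ be a matrix of variables
standing for $Y_t$, and let $X$ be a variable standing for the constant $1$.
By Proposition~\ref{prop:local},
\[
R:=\prod_{t\in Z}\ \prod_{m\in\mathcal M}\bigl(\Phi(X_t)-mX^4\bigr)
\]
is a global relation at $x(s)$, of degree $4|Z||\mathcal M|$. By
Theorem~\ref{thm:hasse}, it suffices to show that $R$ is non-trivial.

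Let $\Gamma\subset\pi_1(V(\CC),0)$ be the subgroup of finite index that fixes
every point of $Z$. Analytic continuation along $\ell\in\Gamma$ takes $Y_t$ to
$Y_t\rho_t(\ell)$, where $\rho_t(\Gamma)$ has finite index in the monodromy
group of $A\to S$ at $t$. Let $G\subset\prod_{t\in Z}\Sp_{2g}(\CC)$ be the
identity component of the Zariski closure of
$\{(\rho_t(\ell))_t:\ell\in\Gamma\}$. By Lemma~\ref{lem:monodromy}, $G$
surjects onto each factor. Fix also a path in $V(\CC)$ from $0$ to $x(s)$, and
let $P_t\in\Sp_{2g}(\CC)$ be the value of $Y_t$ at the end of this path.

Suppose that $R$ is the specialization of a relation among our series.
Continuing that relation along $\ell$ and then along the path, we see that $R$
vanishes at $X=1$, $X_t=P_t\rho_t(\ell)$, for all $\ell\in\Gamma$. So
$R|_{X=1}$ vanishes on the irreducible variety $(P_t)_t\cdot G$, and hence so
does one of its factors $\Phi(X_t)-m$. Then $\Phi$ is constant on
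$\Sp_{2g}(\CC)$, contrary to Proposition~\ref{prop:local}.
\end{proof}

\section{Height bounds and finiteness}\label{sec:applications}

\subsection{Lang--Trotter and the height bound}\label{sec:height}

For elliptic curves $E,E'$ over $\QQ$, let $\pi_{E,E'}(X)$ count the primes
$p\leq X$ at which both have good supersingular reduction.

\begin{conj}[Lang--Trotter {\cite[p.~37]{LT}}]\label{conj:LT}
If $E$ and $E'$ have no CM and are not isogenous over $\Qbar$, then
$\pi_{E,E'}(X)\sim C\log\log X$ for some constant $C\geq0$.
\end{conj}

We use only the upper bound $O(\log\log X)$.

\begin{proof}[Proof of Theorem~\ref{thm:height}]
The points of $\cP$ are algebraic by Lemma~\ref{lem:monodromy}. Let $s\in\cP$,
write $d=d(s)$ and $h=h(s)$, and let $p$ be a prime counted by $n(s,\alpha)$.
We have $0<|x(s)|_w<1$ for some $w\mid p$, so $\log p\leq dh$. By
Proposition~\ref{prop:local}, both $E_2$ and $E_3$ are supersingular at $p$,
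unless $p$ is one of their finitely many primes of bad reduction. Hence
\[
n(s,\alpha)\leq\pi_{E_2,E_3}(e^{dh})+O(1)\ll\log(dh).
\]
Proposition~\ref{prop:global} gives $h\ll(d\log(dh))^c$, and so $h$ is bounded
by a constant times a power of $d$.
\end{proof}

\subsection{From the height bound to finiteness}\label{sec:finiteness}

This subsection uses only the assumptions of Section~\ref{sec:assumptions}
and, in its last step, the bound $h(s)\ll d(s)^c$. We first choose $\alpha$ to
be small.

\begin{lemma}\label{lem:small}
For every $s\in\cP$, some $\alpha\in\End(A_s)$ satisfies \eqref{eq:skew} and
$\|\alpha\|\ll(d(s)h(s))^c$.
\end{lemma}

\begin{proof}
By Masser and W\"ustholz \cite{MW}, see also \cite[\S6]{DO22}, the lattice
$(\End(A_s),\|\cdot\|)$ has covolume $\ll\max\{d(s),h_F(A_s)\}^c$. Here $h_F$
is the stable Faltings height, and $h_F(A_s)\ll h(s)$ by \cite[\S3]{Fal}.
Non-zero vectors of the lattice have norm at least $1$. By Minkowski's second
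theorem, $\End(A_s)\otimes\QQ$ is therefore spanned by endomorphisms of norm
$\ll(d(s)h(s))^c$. One of them, say $\psi$, is not fixed by the Rosati
involution. Take $\alpha=\psi-\psi^\vee$.
\end{proof}

Let $\cL$ be the variety of Lagrangian subspaces of $\CC^{2g}$. Cover $S(\CC)$
by finitely many open sets $U$, each of which is a relatively compact
coordinate disc or a small sector at a puncture with a local parameter
$z\in K(S)$. On each $U$, fix a symplectic basis of the local system
$H_1(A_u,\ZZ)$. The Hodge filtration then gives a holomorphic map
$F\colon U\to\cL$. We recall two facts from
\cite[Theorems 4.9 and 6.6]{Sch}.
\begin{enumerate}
\item[(a)] On a sector, $F=\exp(N\log z)\Psi(z)$ with $N$ nilpotent and $\Psi$
holomorphic at $z=0$. In particular, each $F$ is definable in
$\RR_{\mathrm{an,exp}}$.
\item[(b)] The Hodge norms of the basis vectors are $O(|\log|z||)$ on a
sector. On a disc they are bounded.
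\end{enumerate}
We will count points on the definable sets
\[
D_U:=\{(M,u)\in\mathfrak{sp}_{2g}(\RR)\times U:\ M\neq0,\
MF(u)\subset F(u)\}.
\]

\begin{lemma}\label{lem:nopath}
There is no real analytic path $(M,u)\colon(0,1)\to D_U$ with $M$
semi-algebraic and $u$ non-constant.
\end{lemma}

\begin{proof}
Suppose there is one. Let $W\subset\mathfrak{sp}_{2g}(\CC)\times\cL$ be the
Zariski closure of the arc $(M(\tau),F(u(\tau)))$. It is irreducible because
the arc is analytic. Its first projection has dimension at most $1$ because
$M$ is semi-algebraic.

Its second projection is dense. Indeed, a closed subvariety of $\cL$ that
contains all the $F(u(\tau))$ contains the image of every analytic
continuation of $F$, by the identity theorem. It therefore contains an orbit
of the monodromy group, and it equals $\cL$ by Lemma~\ref{lem:monodromy}.

It follows that every component of every non-empty fiber of the first
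projection has dimension at least $\dim\cL-1$. So, for a point $(M_0,F_0)$ of
the arc, the variety $\{F'\in\cL:M_0F'\subset F'\}$ has codimension at most
$1$ at $F_0$. Its tangent space at $F_0$ lies in the kernel of the action of
$M_0$ on $T_{F_0}\cL=\Sym^2F_0^*$. This action thus has rank at most $1$.

On the other hand, $M_0$ is a non-zero element of $\mathfrak{sp}_{2g}(\RR)$
and $\CC^{2g}=F_0\oplus\bar F_0$. So $M_0$ acts on $F_0$ by a non-zero
operator that is skew-hermitian for the Hodge metric. Let
$\lambda_1,\dots,\lambda_g$ be its eigenvalues, with $\lambda_1\neq0$. The
eigenvalues on $\Sym^2F_0^*$ are the $-(\lambda_j+\lambda_k)$ with $j\leq k$.
Now $2\lambda_1\neq0$, and at least one of $\lambda_1+\lambda_2$ and
$2\lambda_2$ is non-zero. Hence the rank is at least $2$, a contradiction.
\end{proof}

We use the Pila--Wilkie theorem in the following form.

\begin{theorem}[Habegger--Pila {\cite[Corollary 7.2]{HP}}]\label{thm:count}
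Let $D\subset\RR^k\times\RR^l$ be definable in $\RR_{\mathrm{an,exp}}$ and let
$\epsilon>0$. There is a constant $C$ with the following property. Let
$T\geq1$, and suppose that more than $CT^\epsilon$ points $u\in\RR^l$ satisfy
$(M,u)\in D$ for some $M\in\ZZ^k\cap[-T,T]^k$. Then there is a real analytic
path $(M,u)\colon(0,1)\to D$ with $M$ semi-algebraic and $u$ non-constant.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s\in\cP$ and $d=d(s)$, and take $\alpha$ from Lemma~\ref{lem:small}. By
Theorem~\ref{thm:height}, both $h(s)$ and $\|\alpha\|$ are $\ll d^c$. One of
the sets $U$ contains $\gg d$ distinct conjugates $u$ of $s$ over $K$. For
each of them, the conjugate of $\alpha$ is an endomorphism of $A_u$ that
satisfies \eqref{eq:skew} and has the same norm as $\alpha$. Its matrix $M$ on
$H_1(A_u,\ZZ)$ is integral, and $(M,u)\in D_U$.

We bound the entries of $M$. If $U$ is a sector, Liouville's inequality gives
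$|\log|z(u)||\ll d\,h(s)$. So, by (b), the Gram matrix of the Hodge metric at
$u$ has entries $\ll d^c$. It has determinant $1$, since the polarization is
principal, so the entries of its inverse are also $\ll d^c$. As $\|\alpha\|$
is the Hilbert--Schmidt norm of $M$ for this metric, the entries of $M$ are
$\ll d^c$.

Theorem~\ref{thm:count} and Lemma~\ref{lem:nopath} now give
$d\ll_\epsilon d^{c\epsilon}$ for every $\epsilon>0$. Hence $d(s)$ is bounded
on $\cP$, and then so is $h(s)$. By Northcott's theorem, $\cP$ is finite.
\end{proof}

\subsection{Beyond Lang--Trotter}

Formula \eqref{eq:degree} also bounds the primes that can contribute, by an
argument in the spirit of Gross and Zagier \cite{GZ}. This gives the following
strengthening of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $g\geq3$, and let $S\subset\cA_g$ be a smooth irreducible Hodge generic
curve over $\Qbar$. Suppose that the fiber $A_0$ at some $s_0\in S(\Qbar)$ has
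a CM elliptic curve as an isogeny factor. Suppose also that the number of
primes $p\leq X$ lying below a place of supersingular reduction of $A_0$ is
$O_\epsilon(X^\epsilon)$ for every $\epsilon>0$. Then $\cP$ is finite.
\end{theorem}

\begin{proof}
Let $s\in\cP$, write $d=d(s)$ and $h=h(s)$, and take $\alpha$ from
Lemma~\ref{lem:small}. Let $w\mid p$ be a finite place of proximity with
$m_w\neq0$. The commutator in \eqref{eq:degree} acts as zero on the
one-dimensional Lie algebra of $\tilde E_1$. It is thus an inseparable
isogeny, and $p\mid m_w$. The norm $\|\cdot\|$ is submultiplicative and is
preserved by reduction, so
\[
p\leq m_w=\tfrac12\|\tilde\beta\tilde\gamma-\tilde\gamma\tilde\beta\|^2
\leq2\|\beta\|^2\|\phi\|^4\|\alpha\|^2\ll(dh)^c.
\]
By Proposition~\ref{prop:local} and our hypothesis,
$n(s,\alpha)\ll_\epsilon(dh)^\epsilon$ for every $\epsilon>0$. For $\epsilon$
small enough, Proposition~\ref{prop:global} gives $h\ll d^c$. The argument of
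Section~\ref{sec:finiteness} then applies without change.
\end{proof}

\end{document}
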